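# Maximal Correlance: Exact Limits on the Distance from a State to Its Reduction Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest squared Hilbert–Schmidt distance between an $N$-mode state and the product of its reductions, which is the number that normalizes the correlance. Its published value is wrong for three or more qubits and for every system of six or more modes. We prove that the W state is the unique maximizer, up to local unitaries, for any number of qubits, and also for $N\ge14$ modes of arbitrary sizes. The supremum over all systems is $1+e^{-2}$. We give a valid proof of the bipartite value, and we solve the classical problem in every system, where the proposed value $\frac12-2^{-N}$ is correct exactly when $N\le6$. Finally, for $N\ge21$, no separable or positive-partial-transpose state exceeds the classical maximum.

## I. INTRODUCTION

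A natural way to quantify the total correlation of a multipartite state is to compare it with the product of its reductions. To read such a measure on a scale from 0 to 1, one must know its maximum.

For relative entropy, the maximizers have been studied in [1,2]. For the Hilbert–Schmidt norm, the distance to the *closest* product state was studied in [3,4], and that state is generally not the product of the reductions. Hedemann [5] uses the product of the reductions itself, which gives an exactly computable measure called the *correlance*.

For classical data, the unnormalized correlance is the joint-independence statistic dHSIC of [6] with Kronecker-delta kernels. For two variables, the sharp bound for the closely related distance covariance is known [7]. We know of no corresponding result for more variables.

Here we correct the normalizations of [5] and prove upper bounds that apply to all mixed states. The proofs are in the appendices.

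### A. Correlance and Its Proposed Normalization

Let $\rho$ be a state of $N\ge2$ modes with finite sizes $n_m\ge2$. Write $\rho^{(m)}$ for its reductions and $\varsigma\equiv\rho^{(1)}\otimes\cdots\otimes\rho^{(N)}$ for its *reduction product*. The *raw correlance* is

$$
\widetilde{\mathcal X}(\rho)\equiv\operatorname{tr}[(\rho-\varsigma)^2]=P-2O+\Pi, \tag{1}
$$

where $P\equiv\operatorname{tr}\rho^2$, $O\equiv\operatorname{tr}(\rho\varsigma)$, $\Pi\equiv\prod_mP_m$, and $P_m$ is the purity of $\rho^{(m)}$. Let $\mathcal N_{\mathcal X}$ be the maximum of (1) over all states, and $\mathcal N_{\mathcal X_D}$ its maximum over diagonal states. Three claims about these numbers appear in [5].

**1.** Maximally entangled states attain $\mathcal N_{\mathcal X}$. The resulting value is always below 1, and equals $1-2^{-N}$ for qubits. This is presented as proved.

**2.** $\mathcal N_{\mathcal X_D}=\frac12-2^{-N}$ in every system. This rests on a sketch and on sampling, and a rigorous proof is left open.

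**3.** No separable state exceeds $\mathcal N_{\mathcal X_D}$. This rests on two-qubit sampling.

### B. Why the Normalization Must Change

Consider the W state [8],

$$
|W_N\rangle\equiv\tfrac1{\sqrt N}\big(|10\cdots0\rangle+|01\cdots0\rangle+\cdots+|0\cdots01\rangle\big),
$$

which fits in every $N$-mode system. Its reductions have nonzero eigenvalues $1-\frac1N$ and $\frac1N$, so its raw correlance is

$$
\mathcal W_N\equiv1+\Big(1-\frac2N+\frac2{N^2}\Big)^N-\frac2N\Big(1-\frac1N\Big)^{N-1}. \tag{2}
$$

Already $\mathcal W_3=\frac{638}{729}>\frac78$, which contradicts Claim 1.

Two steps in App. J of [5] fail. Its Fact 3 takes $\widetilde{\mathcal X}$ to be convex in $\rho$, but a mixture of product states can have positive correlance. Its Fact 5 takes the most entangled pure state to be the most correlated one, which $|W_3\rangle$ disproves. Thus even the bipartite value needs a new proof.

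## II. EXACT NORMALIZATION OF CORRELANCE

### A. Qubits and Systems of Many Modes

**Theorem 1:** Suppose that all modes are qubits, or that $N\ge14$ and the mode sizes are arbitrary. Then

$$
\mathcal N_{\mathcal X}=\mathcal W_N, \tag{3}
$$

and the maximizers are exactly the states local-unitarily equivalent to $|W_N\rangle$. *Proof:* See App. B for qubits and App. C for $N\ge14$.

In particular, from 14 modes on, adding levels to the modes does not raise the maximum at all. Table I compares (3) with Claim 1.

**TABLE I.** Proposed and true normalization for $N$ qubits, to four decimals.

| $N$ | 2 | 3 | 4 | 5 | 6 | 14 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $1-2^{-N}$ | 0.7500 | 0.8750 | 0.9375 | 0.9688 | 0.9844 | 0.9999 | 1 |
| $\mathcal W_N$ | 0.7500 | 0.8752 | 0.9417 | 0.9816 | 1.0080 | 1.0819 | 1.1353 |

Some lower limit on $N$ is needed for larger modes. For $N\le5$, the qutrit GHZ state gives $1-3^{-N}>\mathcal W_N$. For six qutrits, superpose $|W_6\rangle$ with equal weight with the uniform superposition of all strings of two 2s and four 0s. The reductions are $\operatorname{diag}(\frac34,\frac1{12},\frac16)$, and

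$$
\widetilde{\mathcal X}=1+\big(\tfrac{43}{72}\big)^6-\tfrac1{12}\big(\tfrac34\big)^5-\tfrac1{36}\big(\tfrac34\big)^4>1.016>\mathcal W_6 .
$$

### B. A Limit Valid in All Systems

**Theorem 2:** Every state satisfies

$$
\widetilde{\mathcal X}(\rho)\le P+\Big(1-\frac1N\Big)^{2N}<1+e^{-2}, \tag{4}
$$

and $1+e^{-2}$ is the supremum over all systems. Furthermore, $\mathcal N_{\mathcal X}>1$ whenever $N\ge6$. *Proof:* See App. A.

Thus Claim 1 fails in every system of six or more modes.

### C. Bipartite Systems

**Theorem 3:** For $N=2$ and $d\equiv\min\{n_1,n_2\}$, we have $\mathcal N_{\mathcal X}=1-d^{-2}$. Only pure states with $d$ equal nonzero Schmidt coefficients attain it. *Proof:* See App. D.

This confirms the bipartite values listed in [5].

## III. EXACT NORMALIZATION OF DIAGONAL CORRELANCE

Let $\pi(t)\equiv t^2+(1-t)^2$. The mixture of $|0\cdots0\rangle$ and $|1\cdots1\rangle$ with probabilities $t$ and $1-t$ has raw correlance

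$$
f_N(t)\equiv\pi(t)+\pi(t)^N-2t^{N+1}-2(1-t)^{N+1}. \tag{5}
$$

**Theorem 4:** In every $N$-mode system,

$$
\mathcal N_{\mathcal X_D}=\mathcal C_N\equiv\max_{1/2\le t\le1}f_N(t). \tag{6}
$$

For $N\le6$, $\mathcal C_N=\frac12-2^{-N}$. For $N\ge7$, $\mathcal C_N>\frac12-2^{-N}$, and $\mathcal C_N\to1$ as $N\to\infty$. *Proof:* See App. E.

This settles Claim 2 for all $N$ and all mode sizes. Two outcomes always suffice, but from seven modes on their probabilities must be unequal.

## IV. CONSEQUENCES FOR STRONG DISCORDANCE

The *strong discordance* of [5] is proportional to $\max\{0,\widetilde{\mathcal X}(\rho)-\mathcal N_{\mathcal X_D}\}$, and is meant to register correlation that no classical state can reach. By Theorem 4 its threshold must be $\mathcal C_N$. With the old threshold, it is positive on some diagonal states for every $N\ge7$.

Claim 3 says that strong discordance vanishes on separable states. To study this, we use the reduction criterion [9,10]. It states that a state with positive partial transpose (PPT) on mode $m$ obeys

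$$
\rho\le\rho^{(m)}\otimes I. \tag{7}
$$

Fully separable states obey (7) for every $m$.

**Theorem 5:** The bound $\widetilde{\mathcal X}(\rho)\le\mathcal C_N$ holds for all separable states when $N=2$. When $N\ge21$, it holds for all states obeying (7) for every $m$. *Proof:* See Step 1 of App. E for $N=2$, and App. F for $N\ge21$.

For $N\ge21$, positive strong discordance therefore certifies that some single-mode partial transpose is not positive.

## V. CONCLUSIONS

In Sec. II we found the exact normalization of correlance for all qubit systems, all bipartite systems, and all systems of at least 14 modes. In Sec. III we found the exact classical normalization in every system. In Sec. IV we showed that for many modes, neither separable states nor PPT entangled states exceed it.

Two questions remain open. For $3\le N\le13$ with some mode larger than a qubit, we have not determined $\mathcal N_{\mathcal X}$, although (2) and (4) bound it from both sides. For $3\le N\le20$, Claim 3 is undecided for separable states whose largest eigenvalue lies strictly between $\frac12$ and $\frac45$ (see the end of App. F).

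## Appendix A: Overlap Bounds and Proof of the Universal Limit

Measure each mode in an eigenbasis of its reduction, with $|0\rangle$ belonging to the largest eigenvalue $p_m$. Let the random variable $A_m$ be the eigenvalue belonging to the outcome in mode $m$. Then $\mathbb EA_m=P_m$ and $\mathbb E\prod_mA_m=O$.

**1.** Define

$$
s\equiv\prod_mp_m,\qquad v_m\equiv1-\frac{P_m}{p_m},\qquad V\equiv\sum_mv_m,\qquad Z\equiv\frac Os\in[0,1].
$$

Apply the Weierstrass inequality $\prod u_m\ge1-\sum(1-u_m)$ to $u_m=A_m/p_m\in[0,1]$ and average. This gives

$$
Z\ge1-V,\qquad\text{while}\qquad \Pi=s\prod_m(1-v_m). \tag{A1}
$$

**2.** Let $\Phi(Z)\equiv[1-(1-Z)/N]^N$ and $\Psi(Z)\equiv\Phi(Z)-2Z$. By (A1) and the arithmetic–geometric mean (AM–GM) inequality, $\prod(1-v_m)\le\Phi(Z)$. Hence

$$
\Pi-2O\le s\,\Psi(Z). \tag{A2}
$$

On $[0,1]$ we have $1/e<(1-\frac1N)^{N-1}\le\Phi'\le1$. So $\Psi$ strictly decreases, with $|\Psi'|\le2$.

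**3.** Let $S_m$ be the von Neumann entropy of $\rho^{(m)}$ in nats. Jensen's inequality gives

$$
O\ge\exp\Big(\mathbb E\sum_m\ln A_m\Big)=\exp\Big(-\sum_mS_m\Big), \tag{A3}
$$

with equality only if $\prod A_m$ is almost surely constant.

**4.** Since $P_m\ge p_m^2$, we have $p_m\le1-v_m$ and thus $s\le\Phi(Z)$. Also $(\Phi\Psi)'=2\Phi(\Phi'-1)-2Z\Phi'\le0$. By (A2),

$$
\Pi-2O\le\max\{0,\Phi(Z)\Psi(Z)\}\le\Phi(0)^2=\big(1-\tfrac1N\big)^{2N}.
$$

This proves (4). The constant is sharp because $\mathcal W_N\to1+e^{-2}$.

**5.** With $z_1\equiv1/(N-1)$, we have $\mathcal W_N-1=(1-\frac1N)^N\Psi(z_1)$. Convexity gives $\Phi(z_1)\ge\Phi(0)+z_1\Phi'(0)>1/e$, so

$$
\Psi(z_1)>\frac1e-\frac2{N-1}. \tag{A4}
$$

Thus $\mathcal W_N>1$ for $N\ge7$. For $N=6$ this follows directly from (2). ∎

## Appendix B: Proof that W States Maximize Correlance for Qubits

Theorem 3 covers $N=2$, so let $N\ge3$. Since $P\le1$, it suffices to show $\Pi-2O\le\mathcal W_N-1$ and to examine equality.

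For $q\in[0,\frac12]$, write $p=1-q$ and $y=1-2q$, and define

$$
\ell(q)\equiv-\ln\pi(q),\qquad v(q)\equiv\frac{qy}p,\qquad h(q)\equiv-p\ln p-q\ln q .
$$

Note that $\pi(q)=p[1-v(q)]$. With $q_m\equiv1-p_m$, we have $P_m=\pi(q_m)$, $v_m=v(q_m)$ and $S_m=h(q_m)$.

**1. Symmetrization at fixed $\Pi$.** The variable $\ell$ decreases with $y$, and

$$
\frac{dh}{d\ell}=\frac{(1+y^2)\operatorname{artanh}y}{2y},\qquad
\frac{dv}{d\ell}=\frac y2-\frac1{2y}+\frac2{(1+y)^2}.
$$

The first expression strictly increases with $y$. So does the second, because its derivative satisfies

$$
\frac12+\frac1{2y^2}-\frac4{(1+y)^3}\ge\frac1y-\frac4{(1+y)^3}>0 .
$$

Thus $h$ and $v$ are strictly concave functions of $\ell$. Choose $q$ with $\pi(q)^N=\Pi$. Then $\ell(q)$ is the mean of the $\ell(q_m)$, and so

$$
V\le Nv(q),\qquad\sum_mS_m\le Nh(q), \tag{B1}
$$

with equality only if all $q_m=q$.

**2. The case $q<1/N$.** The function $(1-Nx)/(1-x)^N$ decreases on $[0,\frac1N]$, and $V/N\le v(q)\le q$. By (A1) and AM–GM,

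$$
O\ge\Pi\,\frac{1-V}{(1-V/N)^N}\ge p^N[1-Nv(q)].
$$

Therefore

$$
\Pi-2O\le g_1(q)\equiv\pi(q)^N-2p^N[1-Nv(q)].
$$

Using $v'=2-p^{-2}$ and $\pi(q)\le p$,

$$
\frac{g_1'}{2N}=-y\pi^{N-1}+p^{N-1}(1-Nv)+p^N(2-p^{-2})\ge p^{N-2}y(1-Nq)>0. \tag{B2}
$$

Hence $g_1(q)<g_1(1/N)=\mathcal W_N-1$.

**3. The case $q\ge1/N$.** By (A3) and (B1),

$$
\Pi-2O\le g_2(q)\equiv\pi(q)^N-2e^{-Nh(q)},\qquad g_2(1/N)=\mathcal W_N-1 .
$$

For $y>0$, differentiation shows that $g_2'(q)<0$ iff

$$
R\equiv(N-1)\ln\pi+Nh-\ln\frac{2\operatorname{artanh}y}y>0 .
$$

As a function of $z=y^2$, each of the three terms of $R$ is concave. Indeed,

$$
\pi=\frac{1+z}2,\qquad h=\ln2-\sum_{k\ge1}\frac{z^k}{2k(2k-1)},\qquad\frac{\operatorname{artanh}y}y=\int_0^1\frac{dx}{1-zx^2},
$$

and an integral of log-convex functions is log-convex. Since $R=0$ at $z=0$, it suffices to check $R>0$ at $q=1/N$. There the condition reads

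$$
(N-2)\Big[1-\frac{N-2}{N(N-1)}\Big]^{N-1}>\ln(N-1).
$$

For $N=3$ this is $\frac{25}{36}>\ln2$. For $N=4,5,6$ the left side exceeds $1.15,\ 1.56,\ 1.95$, while the right side is below $1.10,\ 1.39,\ 1.61$. For $N\ge7$ the left side exceeds $(N-2)/e>\ln(N-1)$. So $g_2$ strictly decreases on $[\frac1N,\frac12]$.

**4. Equality.** A maximizer must be pure, have all $q_m=1/N$, and saturate (A3). The number of modes with outcome 1 is then constant, and its mean is 1. The state is therefore a superposition of single excitations with amplitudes of equal modulus, which is $|W_N\rangle$ up to local phases. ∎

## Appendix C: Proof that W States Maximize Correlance for $N\ge14$

We use the notation of App. A and call a mode *excited* if its outcome is not 0. Let $a$ and $b$ be the probabilities that no mode and exactly one mode is excited. Let $c\equiv\sum_m(1-p_m)$ be the mean number of excited modes, and $p\equiv1-c/N$. Counting and AM–GM give

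$$
b\le\min\{1,c\},\qquad a\ge1-\tfrac12(b+c),\qquad s\le p^N. \tag{C1}
$$

**1. Purity bound.** Let $Q_m$ project onto the subspace in which only mode $m$ is excited, and let $Q_0\equiv I-\sum_{m\ge1}Q_m$. Define

$$
\beta_m\equiv\|Q_m\rho Q_m\|_2,\qquad\delta\equiv b-\sum_{m\ge1}\beta_m\in[0,1].
$$

Apply the triangle inequality to $\rho=\sum_{m\ge0}\rho^{1/2}Q_m\rho^{1/2}$, whose terms have the same norms as the $Q_m\rho Q_m$. This gives $\sqrt P\le(1-b)+\sum_{m\ge1}\beta_m$, so

$$
P\le1-\delta. \tag{C2}
$$

**2. Overlap bound.** Identify the range of $Q_m$ with the excited subspace of mode $m$. There $\varsigma$ acts as $s/p_m$ times $\rho^{(m)}$. On that subspace $\rho^{(m)}\ge Q_m\rho Q_m$, since the right side is one of the positive terms of the partial trace. This block therefore contributes at least $s\beta_m^2/p_m$ to $O$. By Cauchy–Schwarz,

$$
Z\ge a+\sum_m\frac{\beta_m^2}{p_m}\ge a+\frac{(b-\delta)^2}{Np}\ge Z_0-\frac{2\delta}{Np},\qquad Z_0\equiv a+\frac{b^2}{N-c}. \tag{C3}
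$$

**3. Eliminating $a$ and $b$.** We claim that

$$
Z_0\ge z(c)\equiv\begin{cases}1-c+c^2/(N-c),&0\le c\le1,\\ (2-c)^2/(N-c),&1\le c\le2,\\ 0,&c\ge2.\end{cases} \tag{C4}
$$

For $c\le2$ we have $N-c>4$. The lower bound $1-\frac12(b+c)+b^2/(N-c)$ on $Z_0$ from (C1) then strictly decreases in $b\in[0,1]$. For $c\le1$, use $b\le c$. For $1\le c\le2$, use this monotonicity if $b\le2-c$, and use $a\ge0$ otherwise.

**4. Reduction to one variable.** If $\Psi(Z)\le0$, then $\widetilde{\mathcal X}\le1<\mathcal W_N$. Otherwise, (A2), (C1)–(C4) and $|\Psi'|\le2$ give

$$
\widetilde{\mathcal X}\le1+\Gamma(c)-\Big(1-\frac4N\Big)\delta,\qquad\Gamma(c)\equiv p^N\Psi(z(c)). \tag{C5}
$$

**5. The maximum of $\Gamma$.** For $c\le1$, we have $\Gamma(c)=g_1(c/N)$, which by (B2) strictly increases to $\mathcal W_N-1$. For $c\ge2$, $\Gamma=p^N\Psi(0)$ decreases.

For $1\le c\le2$, put $t=2-c$. Then $dz/dt=(2t-z)/(Np)\in[0,2]$. Hence $z\le z_1$ and $0\le2t-z\le2-z_1$, where $z_1=1/(N-1)$. Therefore

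$$
\frac1{p^{N-1}}\frac{d\Gamma}{dt}=\Psi(z)-\frac{[2-\Phi'(z)](2t-z)}N\ge\Psi(z_1)-\frac{(2-e^{-1})(2-z_1)}N .
$$

For $N=14$, the first term on the right is $(\frac{85}{91})^{14}-\frac2{13}>0.230$, and the second is below $0.225$. For $N\ge15$, the first exceeds $0.225$ by (A4), and the second is below $0.218$. So $\Gamma$ has its unique maximum at $c=1$, which proves (3).

**6. Equality.** A maximizer has $P=1$, $\delta=0$, $c=1$, $s=p^N$ and $Z_0=z(1)$. Thus all $p_m=1-\frac1N$, and the strict monotonicity in Step 3 forces $b=1$. The state is $\sum_m|0\cdots\phi_m\cdots0\rangle$ with $\phi_m\perp|0\rangle$ and $\|\phi_m\|^2=1/N$. Local unitaries convert it to $|W_N\rangle$. ∎

## Appendix D: Proof of the Bipartite Normalization

Let $\rho=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$ be a spectral decomposition. For any state $\tau$, define $D_\tau\equiv\tau^{(1)}\otimes I-I\otimes\tau^{(2)}$, which has operator norm at most 1.

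**1.** The Schmidt decomposition shows that $D_{\psi_i}|\psi_i\rangle=0$. Writing $\rho=\lambda_i|\psi_i\rangle\langle\psi_i|+(1-\lambda_i)\tau$ therefore gives $\|D_\rho|\psi_i\rangle\|\le1-\lambda_i$. Hence

$$
\Pi-O=-\operatorname{Cov}(A_1,A_2)\le\tfrac14\mathbb E(A_1-A_2)^2\le\tfrac14\sum_i\lambda_i(1-\lambda_i)^2\le\tfrac14(1-P).
$$

**2.** Let $c_{ij}$ be the squared Schmidt coefficients of $\psi_i$. Since $\rho^{(m)}\ge\lambda_i\psi_i^{(m)}$,

$$
O\ge\sum_i\lambda_i^3\sum_jc_{ij}^3\ge d^{-2}\sum_i\lambda_i^3\ge P^2/d^2 .
$$

**3.** Inserting both bounds into $\widetilde{\mathcal X}=P-O+(\Pi-O)$ gives

$$
\widetilde{\mathcal X}\le1-\frac1{d^2}-(1-P)\Big(\frac34-\frac{1+P}{d^2}\Big).
$$

The last factor is at least $\frac14$. Equality with $1-d^{-2}$ thus requires $P=1$ and $\sum_jc_{1j}^3=d^{-2}$, meaning $d$ equal coefficients. Such states attain the bound. ∎

## Appendix E: Proof of the Diagonal Normalization

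The states behind (5) give $\mathcal N_{\mathcal X_D}\ge\mathcal C_N$. We prove the reverse inequality.

**1. Two modes.** This step adapts the variance argument of [7] and covers all separable states. Write $\rho=\mathbb E[\phi_1\otimes\phi_2]$ with random pure states $\phi_m$, and let primes denote an independent copy. Then $\widetilde{\mathcal X}=\mathbb E[k_1k_2]$, where

$$
k_m\equiv\operatorname{tr}[(\phi_m-\rho^{(m)})(\phi_m'-\rho^{(m)})].
$$

Now $k_m$ arises from $\operatorname{tr}(\phi_m\phi_m')-\frac12\in[-\frac12,\frac12]$ by centering in each of the two independent variables. Centering is an orthogonal projection, so $\mathbb Ek_m^2\le\frac14$. By Cauchy–Schwarz, $\widetilde{\mathcal X}\le\frac14=f_2(\frac12)$. From here on, $N\ge3$.

**2. Two elementary facts.** Define $\varphi(x)\equiv x^2-2x^{N+1}$ and $H_k(t)\equiv\pi(t)^k-2t^{k+1}$, so that

$$
f_N(t)=t^2+\varphi(1-t)+H_N(t).
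$$

For $t\ge\frac12$ we have $\pi(t)\le t$, and thus

$$
H_{k+1}(t)-H_k(t)=2t(1-t)[t^k-\pi(t)^k]\ge0. \tag{E1}
$$

In particular, $f_N(t)$ is nondecreasing in $N$. Next, $\binom{N+1}j\le(N+1)\binom{N-1}{j-1}$ for $1\le j\le N$. So for $x,y\ge0$ with $x+y\le\frac12$,

$$
\varphi(x+y)-\varphi(x)-\varphi(y)\ge2xy[1-(N+1)(x+y)^{N-1}]\ge0. \tag{E2}
$$

**3. Some outcome has probability $\lambda\ge\frac12$.** Let $\mu_m\in[\lambda,1]$ be the marginal probabilities of that outcome's symbols. Then $P_m\le\pi(\mu_m)$. Any other outcome, of probability $x$, has weight at least $x^N$ in $\varsigma$, so it contributes at most $\varphi(x)$ to $P-2O$. By (E2),

$$
\widetilde{\mathcal X}\le\lambda^2+\varphi(1-\lambda)+\prod_m\pi(\mu_m)-2\lambda\prod_m\mu_m .
$$

The right side is convex in each $\mu_m$, so we may take each $\mu_m\in\{\lambda,1\}$. The last two terms then equal some $H_k(\lambda)$ with $k\le N$. By (E1), $\widetilde{\mathcal X}\le f_N(\lambda)$.

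**4. All probabilities are at most $\frac12$.** Let $L$ be the probability of the observed outcome, and $A_m$ the marginal probability of its $m$th symbol. Then $L\le\min\{\frac12,A_m\}$ and

$$
\widetilde{\mathcal X}=\mathbb E\Big[L-2\prod_mA_m\Big]+\prod_m\mathbb EA_m .
$$

Let $C$ be the increasing, concave, piecewise-linear function with $C(k)=\frac12-2^{1-k}$ at the integers $k\ge0$. We claim that

$$
L-2\prod_mA_m\le C(\xi),\qquad\xi\equiv2\sum_m(1-A_m). \tag{E3}
$$

Fix $L=t$. The right side minus the left is concave in each $A_m\in[t,1]$. So it suffices to take $j$ of the $A_m$ equal to $t$ and the rest equal to 1, and to check $t-2t^j\le C(2j(1-t))$ for $t\le\frac12$.

- For $j=0$, $t-2\le-\frac32=C(0)$.
- For $j=1$, both sides equal $-t$.
- For $j=2$, the right side is at least $\min\{\frac12-t,\frac14\}\ge t-2t^2$.
- For $j=3$, it is at least $\min\{\frac58-\frac34t,\frac38\}$, while $t-2t^3\le\min\{\frac12(1-t),\frac38\}$.
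- For $j\ge4$, $t-2t^j$ increases on $[0,\frac12]$, so it is at most $C(j)\le C(2j(1-t))$.

With $\bar\xi\equiv\mathbb E\xi$, Jensen's inequality and AM–GM now give

$$
\widetilde{\mathcal X}\le C(\bar\xi)+\Big(1-\frac{\bar\xi}{2N}\Big)^N. \tag{E4}
$$

**5. The range $\bar\xi\le N$.** The right side of (E4) is convex between consecutive integers, so it is largest at some integer $k\le N$.

For $N\le8$, put $j=N-k$. The bound is at most $\frac12-2^{-N}$ iff $(1+j/N)^N\le2^{j+1}-1$. The left side increases with $N$. At $N=8$ and $j=0,\dots,8$ it is at most $1,3,6,13,26,49,88,153,256$, so the inequality holds.

For $N\ge9$, the bound is at most $\frac12+e^{-k/2}-2^{1-k}<0.52$. The last inequality is checked directly for $k\le7$, and follows from $e^{-4}<0.02$ for $k\ge8$. Meanwhile, $\mathcal C_N\ge f_9(\frac34)>0.526$.

**6. The range $\bar\xi\ge N$.** The mean purity $\bar P\equiv\frac1N\sum P_m$ is now at most $\frac12$, and $\Pi\le\bar P^N$.

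For $N\ge4$, we have $L-2\prod A_m\le L-2L^N\le\frac12-2^{1-N}$. Hence $\widetilde{\mathcal X}\le\frac12-2^{-N}$.

For $N=3$, the inequalities $t-2t^j\le j(1-t)/6$ hold for $j=0,\dots,3$. The argument of Step 4 turns them into $L-2\prod A_m\le\frac16\sum(1-A_m)$. Thus $\widetilde{\mathcal X}\le\frac12(1-\bar P)+\bar P^3$, which by convexity is at most $\frac38$ on $[\frac13,\frac12]$. If $\bar P\le\frac13$, then $\widetilde{\mathcal X}\le\bar P+\bar P^3<\frac38$. This completes the proof of (6).

**7. Evaluating $\mathcal C_N$.** With $z=(2t-1)^2$,

$$
2^Nf_N(t)=2^{N-1}(1+z)+(1+z)^N-2\sum_k\binom{N+1}{2k}z^k .
$$

The coefficient of $z$ is $2^{N-1}-N^2$. It is positive for $N\ge7$, so $t=\frac12$ is then not a maximum. For $N=3,4,5,6$, the nonconstant parts are

$$
\begin{aligned}
&-5z+z^2+z^3,\\
&-8z-4z^2+4z^3+z^4,\\
&-9z-20z^2+8z^3+5z^4+z^5,\\
&-4z-55z^2+6z^3+15z^4+6z^5+z^6 .
\end{aligned}
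$$

In each, the negative coefficients come first and the coefficients have a negative sum. So each is negative on $(0,1]$. Finally, $f_N\le\pi\le1$ on $[\frac12,1]$, and $f_N(1-\frac{\ln N}N)\to1$. ∎

## Appendix F: Proof that PPT States of Many Modes Obey the Classical Limit

Assume (7) for every $m$, with $N\ge21$. Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of $\rho$, with eigenvectors $\psi_i$, and put $\epsilon\equiv1-\lambda$. By (E1),

$$
\mathcal C_N\ge f_{21}(0.85)>0.688 .
$$

If $\lambda\le\frac58$, then $P\le\frac{17}{32}$, and (4) gives $\widetilde{\mathcal X}<0.67$. If $\lambda=1$, then (7) forces a product state. So assume $0<\epsilon<\frac38$.

**1. Using the reduction criterion.** Let $\langle\cdot\rangle_i$ denote the average when the measurement of App. A is made on $\psi_i$. By (7), $\lambda_i|\psi_i\rangle\langle\psi_i|\le\rho^{(m)}\otimes I$, which implies

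$$
\langle A_m^{-1}\rangle_i\le1/\lambda_i .
$$

Hence $p_m\ge\lambda$, and Jensen's inequality gives $\langle\psi_i|\varsigma|\psi_i\rangle\ge\lambda_i^N$.

For $i=1$ we need a better bound. Either $A_m=p_m$ or $A_m\le1-p_m$, so

$$
1-A_m/p_m\le(1-p_m)(A_m^{-1}-p_m^{-1}).
$$

Define

$$
\omega_m\equiv\frac{(1-p_m)(p_m-\lambda)}{p_m},\qquad\nu_m\equiv\frac{(1-p_m)(2p_m-1)}{p_m},
$$

with sums $\Omega$ and $U$ respectively. The Weierstrass inequality gives $\langle\psi_1|\varsigma|\psi_1\rangle\ge s(1-\Omega/\lambda)$. Also $P_m\le\pi(p_m)=p_m(1-\nu_m)$. Together with (E2),

$$
\widetilde{\mathcal X}\le\lambda^2+\varphi(\epsilon)+\Theta,\qquad\Theta\equiv s\Big[\prod_m(1-\nu_m)-2\lambda+2\Omega\Big]. \tag{F1}
$$

Regard $\Theta$ as a function of $(p_1,\dots,p_N)\in[\lambda,1]^N$. On this cube,

$$
\omega_m\le\epsilon\nu_m,\qquad\omega_m\le(1-\sqrt\lambda)^2,\qquad s\le e^{-U},\qquad\prod_m(1-\nu_m)\le e^{-U}.
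$$

**2. A general bound.** The bracket in (F1) is at most $B(U)\equiv e^{-U}-2\lambda+2\epsilon U$. This convex function is nonpositive at $U=0$. It is also nonpositive at $U_1\equiv1/\epsilon-2$, because $e^{-U_1}\le\epsilon/\lambda\le2\epsilon$. Since $B'\le2\epsilon$, we get

$$
\Theta\le2\epsilon e^{-U}\max\{0,U-U_1\}\le2\epsilon e^{1-1/\epsilon}.
$$

Therefore

$$
\widetilde{\mathcal X}\le\pi(\epsilon)+2\epsilon e^{1-1/\epsilon}. \tag{F2}
$$

The right side is convex in $\epsilon$, and is below $0.688$ at both $\epsilon=\frac15$ and $\epsilon=\frac38$. It remains to treat $\epsilon\le\frac15$.

**3. The case $N(1-\sqrt\lambda)^2\le1-3\epsilon$.** Let a bar denote omission of mode $m$ from a sum or product. Then

$$
\frac1{2\bar s}\frac{\partial\Theta}{\partial p_m}=\bar\Omega-(2p_m-1)\Big[1-\prod_{l\ne m}(1-\nu_l)\Big]\le\bar\Omega-(1-2\epsilon)\frac{\bar U}{1+\bar U}.
$$

If $\bar U\le1/\epsilon-3$, the subtracted term is at least $\epsilon\bar U\ge\bar\Omega$. Otherwise it is at least $1-3\epsilon\ge\bar\Omega$. So $\Theta$ is largest when all $p_m=\lambda$, where it equals $H_N(\lambda)$. Thus $\widetilde{\mathcal X}\le f_N(\lambda)$.

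**4. The opposite case.** Now $N>(1-3\epsilon)(1+\sqrt\lambda)^2/\epsilon^2>1.4/\epsilon^2$. With $t=1-\epsilon/2$,

$$
f_N(t)-\pi(\epsilon)\ge\epsilon-\tfrac32\epsilon^2-4t^N\ge0.7\epsilon-4e^{-0.7/\epsilon}\ge(0.7-20e^{-3.5})\epsilon>0.09\epsilon .
$$

The last term of (F2) is at most $2e^{-4}\epsilon<0.04\epsilon$. Hence $\widetilde{\mathcal X}<f_N(t)\le\mathcal C_N$. ∎

Two parts of these arguments hold for every $N\ge3$. First, the treatment of $\epsilon\le\frac15$ did not use $N\ge21$. Second, let $\rho=\mathbb E|\alpha\rangle\langle\alpha|$ be separable with $\lambda\le\frac12$, where $\alpha=\otimes_m\alpha_m$. Then Steps 4–6 of App. E apply with $L=\langle\alpha|\rho|\alpha\rangle$ and $A_m=\langle\alpha_m|\rho^{(m)}|\alpha_m\rangle$. This leaves only the range stated in Sec. V.

## References

[1] N. Ay and A. Knauf, Kybernetika **42**, 517 (2006).

[2] S. Weis, A. Knauf, N. Ay, and M.-J. Zhao, arXiv:1406.0833.

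[3] R. B. Lockhart, M. J. Steiner, and K. Gerlach, arXiv:quant-ph/0010013.

[4] B. Bellomo, G. L. Giorgi, F. Galve, R. Lo Franco, G. Compagno, and R. Zambrini, arXiv:1112.6370.

[5] S. R. Hedemann, Quantum Inf. Process. **19**, 189 (2020), arXiv:2001.03453. Statements and appendix labels cited here are those of the arXiv version.

[6] N. Pfister, P. Bühlmann, B. Schölkopf, and J. Peters, arXiv:1603.00285.

[7] J. Çamkıran, arXiv:2306.17067.

[8] W. Dür, G. Vidal, and J. I. Cirac, Phys. Rev. A **62**, 062314 (2000).

[9] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[10] N. J. Cerf, C. Adami, and R. M. Gingrich, Phys. Rev. A **60**, 898 (1999).
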